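\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{assumption}[equation]{Assumption}
\newtheorem{question}[equation]{Question}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dyn}{\mathrm{dyn}}
\newcommand{\thm}{\mathrm{th}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
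\newcommand{\cT}{\mathcal{T}}

\title{Negative modes of static black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a static vacuum black hole with negative specific heat has a negative mode: its Euclidean section is a linearly unstable Einstein manifold. This confirms a prediction going back to Whiting--York and Reall. We assume no spatial symmetry, the horizon may be disconnected, and the end may be asymptotically anti-de Sitter or Kaluza--Klein. We then count the static negative modes. Their number is the index of the canonical energy plus the number of thermodynamically unstable directions. In the anti-de Sitter case we also control the modes that depend on Euclidean time, and find that the Euclidean section is stable exactly when the black hole is both dynamically and thermodynamically stable.
\end{abstract}

\maketitle

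\section*{Introduction}

A static vacuum black hole can be stable in three senses. It is \emph{thermodynamically} stable if its specific heat is positive, that is, if the horizon area $A$ increases with the surface gravity $\kappa$. It is \emph{dynamically} stable if the canonical energy of Hollands and Wald \cite{HW13} is nonnegative. Finally, making time imaginary and periodic turns it into a complete Einstein manifold $(M,g)$, the Euclidean section, which is \emph{linearly stable} if the Einstein operator $\Delta_E=\nabla^*\nabla-2\mathring{R}$ is nonnegative. An $L^2$ eigentensor of $\Delta_E$ with negative eigenvalue is called a \emph{negative mode}.

In examples these notions are tied together. The Schwarzschild black hole has negative specific heat, and Gross, Perry and Yaffe found its negative mode \cite{GPY82}. In the Schwarzschild--anti-de Sitter family the specific heat changes sign \cite{HP83}, and Prestidge observed numerically that the negative mode disappears at the same point \cite{Pre00}. For black holes in a cavity see \cite{GR01,MS22}. Whiting and York \cite{WY88} explained the coincidence by restricting the action to spherically symmetric metrics that solve the Hamiltonian constraint. Reall \cite{Rea01} argued along these lines that negative specific heat should always produce a negative mode, as part of his explanation of the Gubser--Mitra conjecture \cite{GM01}; see also \cite{DFMRS10}.

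On the mathematical side, instability has been proved from special geometry, for instance for conformally K\"ahler metrics \cite{BO23}, and \cite{Ozu26} studies the stability of gravitational instantons with a bounded Killing field. Nondegeneracy of Schwarzschild--anti-de Sitter metrics is studied in \cite{CDK19}. Static black holes with negative cosmological constant, however, come in infinite-dimensional families with no spatial symmetry \cite{ACD02}. To our knowledge the following has remained open for them.

\begin{question}
Does negative specific heat force a negative mode? Conversely, what do the negative modes of a static black hole count?
\end{question}

\subsection*{Negative specific heat}

We consider static vacuum black holes in any dimension $m+1\ge4$, with horizon components $\Gamma_1,\dots,\Gamma_p$ and with an asymptotically anti-de Sitter or Kaluza--Klein end; see Assumption \ref{ass}. A \emph{static deformation} is a decaying solution of the linearized static equations. It changes the surface gravities by $\delta\kappa_i$ and the areas by $\delta A_i$. For $p=1$ the specific heat has the sign of $\delta\kappa\,\delta A$.

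\begin{theorem}\label{thm:heat}
If a static vacuum black hole has a static deformation with $\sum_i\delta\kappa_i\,\delta A_i<0$, then its Euclidean section has a transverse traceless negative mode.
\end{theorem}

The difficulty is the conformal factor problem \cite{GHP78}. The variations of \cite{WY88,Rea01} decrease the Euclidean action, but so does every conformal variation of every Einstein metric considered here. To obtain a negative mode, we need a variation that decreases the action and keeps the scalar curvature constant. This condition is an elliptic equation for the lapse, and its solution creates a cone angle along the horizon. We remove the cone angle by displacing the horizon. The displacement changes the action by a term of the favorable sign, because a static horizon is a stable minimal hypersurface. The resulting tensor is only Lipschitz, which is enough.

\subsection*{An index formula}

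Let $\ind_0$ be the number of negative modes that do not depend on Euclidean time. Let $\ind_{\dyn}$ be the index of the canonical energy on time-symmetric perturbations that fix each horizon area. Let $\ind_{\thm}$ be the index of the quadratic form $\sum_i\delta\kappa_i\,\delta A_i$ on static deformations. Precise definitions are in Sections \ref{sec:setting} and \ref{sec:energy}. We say that the areas \emph{can be varied independently} if every vector $(\delta A_1,\dots,\delta A_p)$ comes from a static deformation. For $p=1$ this only asks for one static deformation that changes the area.

\begin{theorem}[Index formula]\label{thm:index}
Every static vacuum black hole satisfies
\[
\ind_{\dyn}+\ind_{\thm}\le\ind_0\le\ind_{\dyn}+p .
\]
If the areas can be varied independently, then $\ind_0=\ind_{\dyn}+\ind_{\thm}$.
\end{theorem}

\subsection*{Modes that depend on Euclidean time}

Let $\ind_j$ be the number of negative modes of frequency $j\ge1$ along the Euclidean time circle.

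\begin{theorem}\label{thm:freq}
For an asymptotically anti-de Sitter static vacuum black hole, $\ind_j\le2\ind_{\dyn}$ for all $j\ge1$.
\end{theorem}

\begin{corollary}\label{cor:equiv}
Consider an asymptotically anti-de Sitter static vacuum black hole whose areas can be varied independently. Its Euclidean section is linearly stable if and only if $\ind_{\dyn}=\ind_{\thm}=0$. If $\ind_{\dyn}=0$, then all negative modes are independent of Euclidean time, and there are exactly $\ind_{\thm}$ of them.
\end{corollary}

Dynamical stability always means nonnegativity of the canonical energy here; for its relation to the growth of Lorentzian perturbations see \cite{HW13,PW15}. We do not treat rotating or charged black holes, and we prove Theorem \ref{thm:freq} only for negative cosmological constant.

Several ingredients have predecessors. The use of the constraints to eliminate the conformal factor goes back to \cite{Sch87,WY88}. The horizon term in the action is that of \cite{BTZ94}. Proposition \ref{prop:kinetic} is a version, without the momentum constraint, of the positivity of kinetic energy in \cite{PW15}, and it rests on a weighted Reilly formula of the type found in \cite{LX19}.

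\subsection*{Organization of the paper}
Section 1 fixes the setting. Section 2 solves the lapse equation in weighted spaces. Section 3 studies the canonical energy, and Section 4 relates it to the second variation of the Euclidean action. Theorems \ref{thm:heat} and \ref{thm:index} are proved in Section 5, and Theorem \ref{thm:freq} in Section 6. The appendix computes the horizon term in the action.

\section{Static black holes}\label{sec:setting}

Let $(\Sigma^m,\gamma)$ be a connected complete Riemannian manifold with nonempty compact boundary $\Gamma=\Gamma_1\sqcup\dots\sqcup\Gamma_p$. Let $N$ be a smooth function that vanishes on $\Gamma$ and is positive elsewhere. With $\Delta=\dv\nabla$, the static vacuum equations are
\begin{equation}\label{eq:static}
\nabla^2N=N(\Ric_\gamma-\lambda\gamma),\qquad \Delta N=-\lambda N .
\end{equation}
They imply that $R_\gamma=(m-1)\lambda$, that $\Gamma$ is totally geodesic, and that $|\nabla N|$ is locally constant on $\Gamma$. We write $\nu$ for the unit normal of $\Gamma$ pointing out of $\Sigma$. Functions and tensors on $\Sigma$, including compactly supported ones, need not vanish on $\Gamma$.

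\begin{assumption}\label{ass}
We have $m\ge3$, the equations \eqref{eq:static} hold, and $\partial_\nu N=-\kappa<0$ with the same constant $\kappa$ on all of $\Gamma$. The end is of one of the following types.
\begin{enumerate}
\item[(AdS)] $\lambda=-m$ and $\Sigma$ is conformally compact. That is, for a defining function $\rho$ of the boundary at infinity, $\rho^2\gamma$ extends to a $C^2$ metric and $\rho N$ extends to a positive $C^2$ function.
\item[(KK)] $\lambda=0$, and outside a compact set $\Sigma$ is diffeomorphic to the complement of a ball in $\RR^d$ times a flat torus $T^{m-d}$, where $3\le d\le m$. For some $\epsilon>0$, the derivatives of order $i\le2$ of $\gamma-\gamma_{\mathrm{flat}}$ and of $N-1$ are $O(r^{-\epsilon-i})$. Here $r\ge1$ is a smooth function equal to the Euclidean radius near infinity.
\end{enumerate}
\end{assumption}

The \emph{Euclidean section} is
\[
M=\big(\Sigma\times\RR/\beta\mathbb{Z}\big)/\!\sim,\qquad g=N^2d\tau^2+\gamma,\qquad\beta=2\pi/\kappa,
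\]
where the circles over $\Gamma$ are collapsed to points. It is a smooth complete manifold with $\Ric_g=\lambda g$, and $\Gamma\subset M$ has codimension two.

Put $\omega=1+N$. Put $\sigma=1$ in case (AdS) and $\sigma=1/r$ in case (KK). In both cases there are compactly supported cutoff functions $0\le\chi_l\le1$ on $\Sigma$, equal to $1$ on larger and larger neighborhoods of $\Gamma$ that exhaust $\Sigma$, and
\begin{equation}\label{eq:bounds}
|\Rm_g|+|\Rm_\gamma|\le C\sigma^2,\quad|\nabla N|\le C\sigma\omega,\quad|\nabla\chi_l|\le C\sigma,\quad|\nabla^2\chi_l|\le C\sigma^2 .
\end{equation}
Moreover,
\begin{equation}\label{eq:hardy}
\int_\Sigma\sigma^2u^2+\int_\Gamma u^2\le C\int_\Sigma(|\nabla u|^2-\lambda u^2)\qquad\text{for }u\in C_c^\infty(\Sigma).
\end{equation}
In case (AdS) this is the trace inequality. In case (KK) it also uses Hardy's inequality on $\RR^d$ and the Poincar\'e inequality on a compact set.

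Let $\cE$ be the space of symmetric $2$-tensors $h\in H^1_{\mathrm{loc}}(M)$ with $\int_M(|\nabla h|^2+\sigma^2|h|^2)<\infty$. By \eqref{eq:bounds}, smooth compactly supported tensors are dense in $\cE$, and
\[
Q(h)=\int_M|\nabla h|^2-2\langle\mathring{R}h,h\rangle
\]
is continuous on $\cE$. Our sign convention is $\mathring{R}g=\Ric_g$.

The \emph{index} of a quadratic form is the supremum of the dimensions of subspaces on which it is negative definite.

\begin{definition}
A tensor $h$ on $M$ has \emph{frequency} $j\in\{0,1,2,\dots\}$ if it is of the form $h_1\cos(j\kappa\tau)+h_2\sin(j\kappa\tau)$, with $h_1$ and $h_2$ invariant under $\partial_\tau$ on $M\setminus\Gamma$. We let $\ind_j$ be the index of $Q$ on smooth compactly supported tensors of frequency $j$.
\end{definition}

This agrees with the description in the introduction, for the following standard reasons. The operator $\Delta_E$ is self-adjoint and commutes with the circle action. Its essential spectrum lies in $[0,\infty)$, by curvature decay in case (KK) and by \cite{Lee06} in case (AdS). So $\ind_j$ counts the negative eigenvalues of frequency $j$. The trace and the divergence intertwine $\Delta_E$ with the nonnegative operators $\nabla^*\nabla-2\lambda$ and $\nabla^*\nabla-\lambda$, so negative modes are transverse and traceless.

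\section{The lapse operator}

The operator $L=\Delta+\lambda$ on $\Sigma$ governs both the lapse and conformal changes of $\gamma$. We need to invert it in two dual spaces. For $s=\pm1$, let $V_s$ be the space of functions with
\[
\|u\|_{V_s}^2=\int_\Sigma\omega^s(|\nabla u|^2+\sigma^2u^2)<\infty .
\]
By \eqref{eq:bounds}, $C_c^\infty(\Sigma)$ is dense in $V_s$.

\begin{proposition}\label{prop:solve}
Let $s=\pm1$, let $f\in C^\infty(\Sigma)$ satisfy $\int_\Sigma\omega^s\sigma^{-2}f^2<\infty$, and let $\zeta\in C^\infty(\Gamma)$. Then $Lu=f$ has a unique solution $u\in V_s\cap C^\infty(\Sigma)$ with $u=\zeta$ on $\Gamma$. The same holds with the boundary condition $\partial_\nu u=\zeta$.
\end{proposition}

\begin{proof}
The form $a(u,v)=\int_\Sigma\langle\nabla u,\nabla v\rangle-\lambda uv$ is continuous on $V_1\times V_{-1}$. For a constant $c>0$, multiplication by $N+c$ is an isomorphism $V_1\to V_{-1}$ by \eqref{eq:bounds}. Integrating by parts and using $\Delta N=-\lambda N$, we find
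\[
a(u,(N+c)u)=\int_\Sigma N\Big(|\nabla u|^2-\frac\lambda2u^2\Big)+c\int_\Sigma(|\nabla u|^2-\lambda u^2)-\frac\kappa2\int_\Gamma u^2 .
\]
For large $c$ this is at least a positive multiple of $\|u\|_{V_1}^2$. This follows from \eqref{eq:hardy}, together with $\lambda<0$ in case (AdS) and the boundedness of $N$ in case (KK).

By the Lax--Milgram theorem, $a$ induces an isomorphism $V_1\to V_{-1}^*$. Its transpose is an isomorphism $V_{-1}\to V_1^*$. The same argument applies to the subspaces of functions vanishing on $\Gamma$. The assumption on $f$ gives $f\in V_{-s}^*$, so both problems have unique weak solutions. They are smooth up to $\Gamma$ by elliptic regularity.
\end{proof}

\section{The canonical energy}\label{sec:energy}

For a symmetric $2$-tensor $k$ on $\Sigma$, let $R'(k)$, $H'(k)$ and $A_i'(k)$ be the first variations of the scalar curvature, of the mean curvature $\dv_\Gamma\nu$ of $\Gamma$, and of the area of $\Gamma_i$. Put
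\[
P(f)=\nabla^2f-f(\Ric_\gamma-\lambda\gamma),\qquad J=-\Delta_\Gamma-\Ric_\gamma(\nu,\nu).
\]
Then $\tr P(f)=Lf$, and the formal adjoint of $R'$ is $R'^*f=P(f)-(Lf)\gamma$. Since $\Gamma$ is totally geodesic,
\[
2H'(k)=\partial_\nu\tr_\Gamma k-2\dv_\Gamma\big(k(\nu,\cdot)|_{T\Gamma}\big).
\]
Two integrations by parts therefore give, when $f$ or $k$ has compact support,
\begin{equation}\label{eq:green}
\int_\Sigma fR'(k)-\langle k,R'^*f\rangle=\int_\Gamma(\partial_\nu f)\tr_\Gamma k-2fH'(k).
\end{equation}
For a vector field $X$ on $\Sigma$, not necessarily tangent to $\Gamma$, we have
\begin{equation}\label{eq:lie}
R'(\cL_X\gamma)=0,\qquad H'(\cL_X\gamma)=J\langle X,\nu\rangle,\qquad A_i'(\cL_X\gamma)=0 .
\end{equation}

\subsection{The potential energy}

For metrics $\hat\gamma$ equal to $\gamma$ outside a compact set, define
\[
F(\hat\gamma)=\int_\Sigma N(R_{\hat\gamma}-R_\gamma)\,dv_{\hat\gamma}+2\kappa|\Gamma|_{\hat\gamma}.
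\]
Taking $f=N$ in \eqref{eq:green} shows that $\gamma$ is a critical point of $F$. Let $W=-2F''$ be $-2$ times the Hessian of $F$ at $\gamma$, and write $W(k)=W(k,k)$.

Let $\cT$ be the space of smooth $k$ with $\int_\Sigma\omega(|\nabla k|^2+\sigma^2|k|^2)<\infty$. For tensors supported away from $\Gamma$, one integration by parts and \eqref{eq:bounds} show that $W$ is continuous in this norm. So $W$ extends to $\cT$, with $W(k,k')=\lim_lW(k,\chi_lk')$.

\begin{definition}
Let
\begin{gather*}
\cC=\{k\in\cT: R'(k)=0,\ H'(k)=0\},\\
\cC_0=\{k\in\cC:A_1'(k)=\dots=A_p'(k)=0\},
\end{gather*}
and let $\ind_{\dyn}$ be the index of $W$ on $\cC_0$.
\end{definition}

Elements of $\cC$ are the time-symmetric solutions of the linearized constraints for which the horizon stays minimal. Along a family of metrics of constant scalar curvature, $W/32\pi$ is the second variation of the mass minus $\kappa|\Gamma|/8\pi$. This is the canonical energy of \cite{HW13}. We will only use the definition above.

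\begin{lemma}\label{lem:move}
Let $k\in\cC$, let $X$ be a compactly supported vector field on $\Sigma$, and put $\xi=\langle X,\nu\rangle$. Then
\[
W(k+\cL_X\gamma)=W(k)-4\kappa\int_\Gamma\xi J\xi .
\]
\end{lemma}

\begin{proof}
For any $\hat\gamma$, the variation of $(R_{\hat\gamma}-R_\gamma)dv_{\hat\gamma}$ in the direction $\cL_X\hat\gamma$ is the divergence of $(R_{\hat\gamma}-R_\gamma)X$. Since $N=0$ on $\Gamma$,
\[
dF_{\hat\gamma}(\cL_X\hat\gamma)=-\int_\Sigma(R_{\hat\gamma}-R_\gamma)X(N)\,dv_{\hat\gamma}+2\kappa\int_\Gamma H_{\hat\gamma}\,\hat\gamma(X,\hat\nu)\,dA_{\hat\gamma}.
\]
Differentiate this at $\hat\gamma=\gamma$ in a direction $k'$ with $R'(k')=0$, and use $dF_\gamma=0$. We get
\[
W(\cL_X\gamma,k')=-4\kappa\int_\Gamma\xi H'(k').
\]
Now take $k'=k$ and $k'=\cL_X\gamma$, and use \eqref{eq:lie}.
\end{proof}

\subsection{Static deformations}

\begin{definition}
A \emph{static deformation} is a smooth solution $(k,v)$ of the linearization of \eqref{eq:static} at $(\gamma,N)$, with $k\in\cT$, $v\in V_{-1}$ and $v=0$ on $\Gamma$. We write $\cS$ for the space of static deformations, and put
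\[
\delta A_i=A_i'(k),\qquad\delta\kappa=(|\nabla N|)'=-\partial_\nu v-\frac\kappa2k(\nu,\nu)\quad\text{on }\Gamma .
\]
\end{definition}

The integrability conditions hold when $k$ and $v/\omega$ decay at the usual rates for variations that fix the data at infinity, namely $\rho^m$ or $r^{2-d}$, with the corresponding decay of first derivatives.

The trace of the linearized equations gives $R'(k)=0$. On $\Gamma$ they give $(\nabla^2N)'=0$. The tangential part of this identity says that $\Gamma$ stays totally geodesic to first order, so $k\in\cC$. The mixed part says that $\delta\kappa$ equals a constant $\delta\kappa_i$ on each $\Gamma_i$. We let $\ind_{\thm}$ be the index of $\sum_i\delta\kappa_i\,\delta A_i$ on $\cS$.

\begin{lemma}\label{lem:law}
If $(k,v)\in\cS$ and $k'\in\cC$, then $W(k,k')=4\sum_i\delta\kappa_i\,A_i'(k')$.
\end{lemma}

\begin{proof}
First let $k'$ be any compactly supported tensor. Put $\gamma_\epsilon=\gamma+\epsilon k$, $N_\epsilon=N+\epsilon v$ and $\kappa_{i,\epsilon}=\kappa+\epsilon\,\delta\kappa_i$. Consider the first variation of
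\[
\hat\gamma\longmapsto\int_\Sigma N_\epsilon(R_{\hat\gamma}-R_\gamma)\,dv_{\hat\gamma}+2\sum_i\kappa_{i,\epsilon}|\Gamma_i|_{\hat\gamma}
\]
at $\gamma_\epsilon$ in the direction $k'$. Since $N_\epsilon=0$ on $\Gamma$, it equals
\[
\int_\Sigma\Big\langle k',R'^*N_\epsilon+\tfrac12N_\epsilon(R_{\gamma_\epsilon}-R_\gamma)\gamma_\epsilon\Big\rangle+\sum_i\int_{\Gamma_i}(\kappa_{i,\epsilon}-|\nabla N_\epsilon|)\tr_\Gamma k',
\]
where everything is computed with $\gamma_\epsilon$. This is $O(\epsilon^2)$ because $(k,v)\in\cS$. So its derivative at $\epsilon=0$ vanishes, which means that
\[
F''(k,k')+\int_\Sigma vR'(k')+2\sum_i\delta\kappa_i\,A_i'(k')=0 .
\]
For $k'\in\cC$, apply this to $\chi_lk'$. The function $R'(\chi_lk')$ is supported where $\chi_l$ is not locally constant, and is bounded by $C\sigma(|\nabla k'|+\sigma|k'|)$. Since $v\in V_{-1}$ and $k'\in\cT$, the middle term tends to zero.
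\end{proof}

\subsection{The kinetic energy}

For symmetric $2$-tensors on $\Sigma$, put
\[
T(K,K')=\int_\Sigma N\big(\langle K,K'\rangle-\tr K\tr K'\big),\qquad T(K)=T(K,K).
\]
This form is indefinite, but it has a lower bound in terms of data on $\Gamma$.

\begin{proposition}\label{prop:kinetic}
Let $K$ be smooth on $\Sigma$, with $\int_\Sigma\omega\sigma^{-2}|K|^2<\infty$ and $R'(NK)=0$. Then for every $\zeta\in C^\infty(\Gamma)$,
\begin{equation}\label{eq:kinetic}
T(K)+4\int_\Gamma\zeta H'(NK)+\kappa\int_\Gamma\zeta J\zeta\ge0 .
\end{equation}
In particular $T(K)\ge0$ and $J\ge0$.
\end{proposition}

\begin{proof}
Let $f\in C_c^\infty(\Sigma)$. Since $NK$ vanishes on $\Gamma$, \eqref{eq:green} gives
\begin{equation}\label{eq:pair}
T(K,P(f))=\int_\Sigma\langle NK,R'^*f\rangle=2\int_\Gamma fH'(NK).
\end{equation}
Let $Z=N\nabla f-f\nabla N$. By \eqref{eq:static}, $NP(f)=\frac12\cL_Z\gamma$, and $\langle Z,\nu\rangle=\kappa f$ on $\Gamma$. By \eqref{eq:lie}, we may therefore take $K=P(f)$ in \eqref{eq:pair}, and we obtain $T(P(f))=\kappa\int_\Gamma fJf$.

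It follows that for every $f\in C_c^\infty(\Sigma)$ with $f|_\Gamma=\zeta$, the left side of \eqref{eq:kinetic} equals
\[
T(K+P(f))\ge-\int_\Sigma N(\tr K+Lf)^2 .
\]
By Proposition \ref{prop:solve} there is $f_0\in V_1$ with $Lf_0=-\tr K$ and $f_0|_\Gamma=\zeta$. For $f=\chi_lf_0$ we have
\[
\tr K+Lf=(1-\chi_l)\tr K+2\langle\nabla\chi_l,\nabla f_0\rangle+f_0\Delta\chi_l,
\]
which tends to zero in $L^2(\omega\,dv_\gamma)$. This proves \eqref{eq:kinetic}. The last two claims are the cases $\zeta=0$ and $K=0$.
\end{proof}

\section{The second variation of the Euclidean action}

For $h\in\cE$, put $t=\tr h$, $Bh=\dv h-\frac12dt$, and
\begin{equation}\label{eq:I}
I(h)=Q(h)-2\int_M|Bh|^2-\frac12\int_M(|dt|^2-2\lambda t^2).
\end{equation}
Let $S(\hat g)=\int(R_{\hat g}-(m-1)\lambda)\,dv_{\hat g}$. For smooth compactly supported $h$,
\begin{equation}\label{eq:S}
I(h)=-2\,\frac{d^2}{d\epsilon^2}\Big|_{\epsilon=0}S(g+\epsilon h),
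\end{equation}
where the integral defining $S$ is taken over a compact region containing the support of $h$. Indeed, the gradient of $S$ is $-(E-\frac12(\tr E)\hat g)$ with $E=\Ric_{\hat g}-\lambda\hat g$, and the linearization of $E$ at $g$ is $\frac12\Delta_Eh+\frac12\cL_{(Bh)^\sharp}g$. By diffeomorphism invariance and density, $I(h+\cL_Xg)=I(h)$ for all $h\in\cE$ and all smooth compactly supported vector fields $X$ on $M$.

\subsection{The conformal factor}

Let $h^\circ$ be the trace-free part of $h$. Since
\[
Q(h)=Q(h^\circ)+\frac1{m+1}\int_M(|dt|^2-2\lambda t^2)
\]
and $\lambda\le0$, we have
\begin{equation}\label{eq:upper}
I(h)\le Q(h^\circ)\le Q(h).
\end{equation}
In particular, $\ind_j$ can be computed on trace-free tensors.

Negativity of $I$ alone says nothing about $Q$. It does once the linearized scalar curvature
\[
R_g'(h)=\dv Bh-\tfrac12\Delta t-\lambda t
\]
vanishes.

\begin{proposition}\label{prop:gauge}
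Let $U\subset\cE$ be a finite-dimensional space of $\partial_\tau$-invariant tensors with $R_g'(h)=0$ in the sense of distributions. If $I$ is negative definite on $U$, then $\ind_0\ge\dim U$.
\end{proposition}

\begin{proof}
Suppose that $h\in\cE$ and $R_g'(h)=0$, and let $D=\frac12\int_M(|dt|^2-2\lambda t^2)$. Testing the equation against $t$, which is allowed by density, gives
\[
D=\int_M\langle Bh,dt\rangle\le\|Bh\|_{L^2}\sqrt{2D}.
\]
So $D\le2\|Bh\|_{L^2}^2$, and \eqref{eq:I} yields
\begin{equation}\label{eq:lower}
Q(h)\le I(h)+4\|Bh\|_{L^2}^2 .
\end{equation}

Next, $B(\cL_Xg)=(\Delta X+\lambda X)^\flat$, and these forms, for smooth compactly supported $X$, are dense in $L^2$. To see this, let $Y\in L^2$ be orthogonal to all of them. Then $\Delta Y+\lambda Y=0$, and a cutoff argument shows that $Y$ is parallel. As $M$ has infinite volume, $Y=0$.

Let $h_1,\dots,h_q$ be a basis of $U$. We can thus choose $X_a$ such that $h_a'=h_a+\cL_{X_a}g$ has $\|Bh'_a\|_{L^2}$ as small as we like. After averaging over the circle, $X_a$ is invariant. Replacing $h_a$ by $h_a'$ changes neither $I$ nor $R_g'$. By \eqref{eq:lower}, $Q(\sum_a c_ah_a')<0$ for all $c\in\RR^q\setminus\{0\}$. This persists when the $h_a'$ are approximated in $\cE$ by smooth invariant tensors of compact support.
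\end{proof}

\subsection{Slicing by Euclidean time}

Let $e_0=N^{-1}\partial_\tau$. We call a symmetric $2$-tensor $h$ on $M$ \emph{regular} if it is continuous on $M$ and its components, with respect to $e_0$ and local frames of $T\Sigma$, are smooth on $\Sigma\times\RR/\beta\mathbb{Z}$ up to the boundary. Smooth tensors are regular.

Regular tensors are locally Lipschitz. Indeed, near $\Gamma$ their Cartesian components are smooth functions of polar coordinates whose values at radius zero do not depend on the angle.

A regular tensor determines the following $\tau$-dependent objects on $\Sigma$, where a dot denotes $\partial_\tau$:
\[
k=h|_{T\Sigma},\qquad v=\frac N2h(e_0,e_0),\qquad Y^\flat=Nh(e_0,\cdot)|_{T\Sigma},\qquad K=\frac{\dot k-\cL_Y\gamma}{2N}.
\]
They are the first variations of the metric, lapse, shift and second fundamental form of the slices $\{\tau=\text{const}\}$. The slices are totally geodesic for $g$, so $K$ is linear in $\nabla h$ and $|K|\le C|\nabla h|$. Hence the smooth tensor $NK$ vanishes on $\Gamma$, and $K$ is smooth on $\Sigma$.

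If $R'(k)=0$ for all $\tau$, then \eqref{eq:lie} and $Y|_\Gamma=0$ give
\begin{equation}\label{eq:NK}
R'(NK)=0,\qquad 2H'(NK)=\partial_\tau H'(k).
\end{equation}

\begin{proposition}\label{prop:slice}
Let $h\in\cE$ be regular, of some frequency $j\ge0$, and suppose that $R'(k)=0$ for all $\tau$. Then
\[
I(h)=\int_0^\beta\big(W(k)+4T(K)\big)\,d\tau .
\]
\end{proposition}

We deduce this from the following lemma, which is proved in the appendix.

\begin{lemma}\label{lem:slice}
Every regular tensor $h$ with compact support satisfies
\[
I(h)=\int_0^\beta\Big(W(k)+4T(K)-4\int_\Sigma vR'(k)\Big)\,d\tau .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:slice}]
Since $h\in\cE$ has a single frequency, $k\in\cT$ for every $\tau$. Apply Lemma \ref{lem:slice} to $\chi_lh$. As $\chi_lh\to h$ in $\cE$, the terms involving $I$, $W$ and $T$ converge. The remaining integrand $\chi_lvR'(\chi_lk)$ is supported where $\chi_l$ is not locally constant. There it is bounded by $CN\sigma|h|(|\nabla k|+\sigma|k|)$, so its integral tends to zero.
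\end{proof}

\section{Static negative modes}

Theorems \ref{thm:heat} and \ref{thm:index} both follow from the next statement.

\begin{theorem}\label{thm:main}
The number $\ind_0$ equals the index of $W$ on $\cC$.
\end{theorem}

The main step is to extend an element of $\cC$ to a variation of $g$ that fixes the scalar curvature and does not have larger energy.

\begin{lemma}\label{lem:lift}
There is a linear map sending each $k\in\cC$ to a regular invariant tensor $h\in\cE$ and a function $\xi\in C^\infty(\Gamma)$ such that $R_g'(h)=0$ in the sense of distributions and
\[
I(h)=\beta\Big(W(k)-4\kappa\int_\Gamma\xi J\xi\Big)\le\beta\,W(k).
\]
\end{lemma}

\begin{proof}
On $M\setminus\Gamma$, the scalar curvature of $N^2d\tau^2+\gamma$ is $R_\gamma-2\Delta N/N$. If $R'(k)=0$, its variation in the direction $k+2Nv\,d\tau^2$ therefore vanishes exactly when
\begin{equation}\label{eq:lapse}
Lv=\langle k,\nabla^2N\rangle+\Big\langle\dv k-\frac12d\tr k,\,dN\Big\rangle .
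\end{equation}
By \eqref{eq:static} and \eqref{eq:bounds}, the right side is bounded by $C\omega\sigma(|\nabla k|+\sigma|k|)$. So Proposition \ref{prop:solve} with $s=-1$ gives a solution $v_0\in V_{-1}$ of \eqref{eq:lapse} with
\begin{equation}\label{eq:nocone}
\partial_\nu v_0=-\frac\kappa2k(\nu,\nu)\quad\text{on }\Gamma .
\end{equation}

Condition \eqref{eq:nocone} says that there is no cone angle. But $v_0$ need not vanish on $\Gamma$, so we move the horizon to the zero set of the perturbed lapse. Put $\xi=v_0|_\Gamma/\kappa$. Choose a compactly supported vector field $X$ on $\Sigma$, depending linearly on $k$, such that on $\Gamma$
\[
X=\xi\nu,\qquad(k+\cL_X\gamma)(\nu,\cdot)|_{T\Gamma}=0 .
\]
The second condition only prescribes the tangential part of $\nabla_\nu X$, so such an $X$ exists. Define
\[
\tilde k=k+\cL_X\gamma,\qquad v=v_0+X(N),\qquad h=\tilde k+2Nv\,d\tau^2 .
\]

We claim that $h$ is regular. On $\Gamma$ we have $\nabla N=-\kappa\nu$ and $\nabla^2N=0$. Hence, on $\Gamma$,
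\[
v=v_0-\kappa\xi=0,\qquad\partial_\nu v=\partial_\nu v_0-\kappa\langle\nabla_\nu X,\nu\rangle=-\frac\kappa2\tilde k(\nu,\nu).
\]
So $h(e_0,e_0)=2v/N$ is smooth on $\Sigma$ and equals $\tilde k(\nu,\nu)$ on $\Gamma$. Along $\Gamma$, the tensor $h$ is thus the sum of a tensor on $T\Gamma$ and a multiple of the metric of the normal plane. It is therefore continuous on $M$, which proves the claim. Moreover $h\in\cE$, since $k\in\cT$ and $v/\omega\in V_1$.

The pair $(\cL_X\gamma,X(N))$ is an infinitesimal diffeomorphism, so $R_g'(h)=0$ on $M\setminus\Gamma$. Since $\nabla h$ is locally bounded and $\Gamma$ has codimension two, the equation holds in the sense of distributions on $M$.

Finally, $K=0$ for this $h$, so Proposition \ref{prop:slice} gives $I(h)=\beta W(\tilde k)$. We conclude by Lemma \ref{lem:move} and the inequality $J\ge0$ from Proposition \ref{prop:kinetic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
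Suppose that $W$ is negative definite on a finite-dimensional subspace of $\cC$. The map of Lemma \ref{lem:lift} is injective on this subspace, and its image satisfies the assumptions of Proposition \ref{prop:gauge}. So $\ind_0$ is at least the index of $W$ on $\cC$.

Conversely, let $h$ be smooth, invariant, trace-free and compactly supported, and put $k_h=h|_{T\Sigma}$. For a function $\varphi$ on $\Sigma$,
\begin{equation}\label{eq:conf}
R'(\varphi\gamma)=-(m-1)L\varphi,\qquad H'(\varphi\gamma)=\frac{m-1}2\partial_\nu\varphi .
\end{equation}
By Proposition \ref{prop:solve} with $s=1$, there is a unique $\varphi\in V_1$ such that $k=k_h+\varphi\gamma\in\cC$. The tensor $\tilde h=h+\varphi g$ is regular, belongs to $\cE$, and has trace-free part $h$. Its tensor $K$ has compact support, so $T(K)\ge0$ by \eqref{eq:NK} and Proposition \ref{prop:kinetic}. By Proposition \ref{prop:slice} and \eqref{eq:upper},
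\[
\beta W(k)\le I(\tilde h)\le Q(h).
\]
Since $h\mapsto k$ is linear, the index of $W$ on $\cC$ is at least $\ind_0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:heat} and \ref{thm:index}]
By Lemma \ref{lem:law}, static deformations are $W$-orthogonal to $\cC_0$, and on $\cS$ we have $W=4\sum_i\delta\kappa_i\,\delta A_i$. The sum of a negative subspace of $\cS$ and a negative subspace of $\cC_0$ is therefore direct and negative. So Theorem \ref{thm:main} gives $\ind_0\ge\ind_{\dyn}+\ind_{\thm}$. This contains Theorem \ref{thm:heat}. The upper bound $\ind_0\le\ind_{\dyn}+p$ holds because $\cC_0$ has codimension at most $p$ in $\cC$.

If the areas can be varied independently, choose a subspace $\cS'\subset\cS$ on which $(\delta A_1,\dots,\delta A_p)$ is an isomorphism onto $\RR^p$. Then $\cC=\cS'\oplus\cC_0$, and this sum is $W$-orthogonal. Hence the index of $W$ on $\cC$ is at most $\ind_{\thm}+\ind_{\dyn}$.
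\end{proof}

The proof also gives an explicit lower bound for the specific heat of a stable black hole.

\begin{corollary}
Suppose that $\ind_0=0$, and let $(k,v)\in\cS$. Let $w\in V_{-1}$ solve $Lw=0$ with $\partial_\nu w=\delta\kappa_i$ on $\Gamma_i$. Then
\[
\sum_i\delta\kappa_i\,\delta A_i\ge\frac1\kappa\int_\Gamma wJw\ge0 .
\]
\end{corollary}

\begin{proof}
In the proof of Lemma \ref{lem:lift} we have $v_0=v+w$, so $\xi=w|_\Gamma/\kappa$. By Proposition \ref{prop:gauge}, $I(h)\ge0$. Now apply Lemma \ref{lem:law}.
\end{proof}

Riemannian criteria for stability now give information about the Lorentzian black hole.

\begin{corollary}
If the Euclidean section has nonpositive sectional curvature, then $\ind_{\dyn}=\ind_{\thm}=0$.
\end{corollary}

\begin{proof}
Let $h$ be smooth and compactly supported. Koiso's Weitzenb\"ock formula \cite[Section 12.H]{Bes87} gives $Q(h)\ge-\int_M(\lambda|h|^2+\langle\mathring{R}h,h\rangle)$. In an orthonormal frame that diagonalizes $h$, the integrand is $\frac12\sum_{a\ne b}\sec(e_a,e_b)(h_{aa}+h_{bb})^2\le0$. So $\ind_0=0$, and Theorem \ref{thm:index} applies.
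\end{proof}

\section{Modes of nonzero frequency}

In this section the end is of type (AdS), so $\sigma=1$. A conformal factor of nonzero frequency must vanish on $\Gamma$ in order to be continuous on $M$. We can therefore no longer use it to keep the horizon minimal. We move the horizon instead, and the kinetic energy makes up for the resulting loss.

\begin{proof}[Proof of Theorem \ref{thm:freq}]
Let $h$ be smooth, trace-free, compactly supported and of frequency $j\ge1$, and put $k_h=h|_{T\Sigma}$. The circle acts trivially on $T\Gamma$, so $k_h|_{T\Gamma}=0$.

By \eqref{eq:conf} and Proposition \ref{prop:solve}, for each $\tau$ there is a unique $\varphi\in V_1$, vanishing on $\Gamma$, such that $k=k_h+\varphi\gamma$ satisfies $R'(k)=0$. The function $\varphi$ has frequency $j$, and $\tilde h=h+\varphi g$ is regular. We have $\tilde h\in\cE$, because $\dot\varphi/N$ is bounded near $\Gamma$ and $\varphi$ is square integrable on $M$. By \eqref{eq:upper} and Proposition \ref{prop:slice},
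\begin{equation}\label{eq:start}
Q(h)\ge I(\tilde h)=\int_0^\beta\big(W(k)+4T(K)\big)\,d\tau,
\end{equation}
where $K$ is the tensor associated with $\tilde h$.

Put $\eta=H'(k)$. Since $|K|\le C|\nabla\tilde h|$, Proposition \ref{prop:kinetic} applies. Together with \eqref{eq:NK} it gives
\begin{equation}\label{eq:T}
T(K)\ge-2\int_\Gamma\zeta\dot\eta-\kappa\int_\Gamma\zeta J\zeta\qquad\text{for all }\zeta\in C^\infty(\Gamma).
\end{equation}
Taking for $\zeta$ arbitrary multiples of an element of $\ker J$ shows that $\dot\eta$ is orthogonal to $\ker J$ for all $\tau$. The same is then true of $\eta=-(j\kappa)^{-2}\ddot\eta$. So there is a unique $\xi$ orthogonal to $\ker J$ with $J\xi=-\eta$, and it has frequency $j$.

Extend $\xi\nu$ by a fixed linear rule to a compactly supported vector field $X$ on $\Sigma$, and put $\hat k=k+\cL_X\gamma$. By \eqref{eq:lie} and $k|_{T\Gamma}=0$, we have $\hat k\in\cC_0$ for every $\tau$. We apply Lemma \ref{lem:move} to $\hat k$ and $-X$, and \eqref{eq:T} with $\zeta=\dot\xi/\kappa$. This gives
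\[
W(k)=W(\hat k)-4\kappa\int_\Gamma\xi J\xi,\qquad T(K)\ge\frac1\kappa\int_\Gamma\dot\xi J\dot\xi .
\]
Since $\xi$ has frequency $j$,
\[
\int_0^\beta\!\!\int_\Gamma\dot\xi J\dot\xi=j^2\kappa^2\int_0^\beta\!\!\int_\Gamma\xi J\xi .
\]
Write $\hat k=k_1\cos(j\kappa\tau)+k_2\sin(j\kappa\tau)$ with $k_1,k_2\in\cC_0$. Then \eqref{eq:start} and $J\ge0$ give
\begin{align*}
Q(h)&\ge\int_0^\beta\Big(W(\hat k)+4\kappa(j^2-1)\int_\Gamma\xi J\xi\Big)d\tau\\
&\ge\frac\beta2\big(W(k_1)+W(k_2)\big).
\end{align*}
The map $h\mapsto(k_1,k_2)$ is linear, and $W\oplus W$ has index $2\ind_{\dyn}$ on $\cC_0\oplus\cC_0$. Hence $\ind_j\le2\ind_{\dyn}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:equiv}]
The number of negative modes is $\sum_{j\ge0}\ind_j$. If $\ind_{\dyn}=0$, this sum equals $\ind_0=\ind_{\thm}$ by Theorems \ref{thm:index} and \ref{thm:freq}. If $\ind_{\dyn}>0$, then $\ind_0>0$ by Theorem \ref{thm:index}.
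\end{proof}

\appendix
\section{The horizon term in the action}

\begin{proof}[Proof of Lemma \ref{lem:slice}]
Let $\hat g=g+\epsilon h$ with $\epsilon$ small. Near $\Gamma$, use coordinates $(x,y)\in\RR^2\times\Gamma$ in which $|x|$ is the distance to $\Gamma$ and $\kappa\tau=\arg x$. The metric $\hat g$ is Lipschitz, and its second derivatives on $M\setminus\Gamma$ are $O(|x|^{-1})$. So $S(\hat g)$, taken over a fixed compact region with $\Gamma$ removed, is finite and smooth in $\epsilon$.

Formula \eqref{eq:S} remains valid for $h$. The integrations by parts in its proof, performed on $\{|x|\ge\delta\}$, produce boundary terms that involve only $h$ and $\nabla h$. These terms are $O(\delta)$.

Let $\hat\gamma=\gamma+\epsilon k$, $\hat N$, $\hat K$ and $\hat e$ be the metric, lapse, second fundamental form and unit normal of the slices $\{\tau=\text{const}\}$ for $\hat g$. The Gauss equation and the Ricci identity give
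\[
R_{\hat g}=R_{\hat\gamma}+(\tr\hat K)^2-|\hat K|^2+2\dv_{\hat g}\Xi,\qquad\Xi=\hat\nabla_{\hat e}\hat e-(\dv_{\hat g}\hat e)\,\hat e .
\]

We compute the flux of $\Xi$ through the tube $\{|x|=\delta\}$. Fix $y\in\Gamma$ and freeze the coefficients of $\hat g$ at $(0,y)$. Since $\hat g$ is Lipschitz, this changes $\Xi$ and $\hat K$ at the points $(x,y)$ by $O(1)$.

For the frozen flat metric, the slices are half-hyperplanes bounded by the subspace $\{x=0\}$. So their second fundamental form vanishes, and $\Xi=-\nabla\log\varrho$, where $\varrho$ is the distance to that subspace. This field is divergence-free. Its flux toward the subspace, through any tube invariant under translations in $y$, is $2\pi$ per unit area of the subspace.

The tube has area $O(\delta)$. Hence the flux of $\Xi$ out of $\{|x|\ge\delta\}$ through the tube tends to $2\pi|\Gamma|_{\hat g}$ as $\delta\to0$.

Since $h$ is continuous, $|\Gamma|_{\hat g}=|\Gamma|_{\hat\gamma}$ for every $\tau$. Using $4\pi=2\kappa\beta$ and $R_\gamma=(m-1)\lambda$, we conclude that, up to a constant independent of $\epsilon$,
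\[
S(\hat g)=\int_0^\beta\Big(\int_\Sigma\hat N\big(R_{\hat\gamma}-R_\gamma+(\tr\hat K)^2-|\hat K|^2\big)\,dv_{\hat\gamma}+2\kappa|\Gamma|_{\hat\gamma}\Big)\,d\tau .
\]
Now $\hat N=N+\epsilon v+O(\epsilon^2)$, $\hat K=\epsilon K+O(\epsilon^2)$ and $R_{\hat\gamma}-R_\gamma=\epsilon R'(k)+O(\epsilon^2)$. Therefore
\[
\frac{d^2}{d\epsilon^2}\Big|_{\epsilon=0}S(\hat g)=\int_0^\beta\Big(F''(k,k)+2\int_\Sigma vR'(k)-2T(K)\Big)\,d\tau .
\]
Multiplying by $-2$ gives the lemma.
\end{proof}

\end{document}
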